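\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\title{Counting primitive Vassiliev invariants by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kneissler showed by computer that the numbers of independent primitive rational Vassiliev invariants in degrees $1,\dots,12$ are $0,1,1,2,3,5,8,12,18,27,39,55$. We prove without a computer that these numbers are exact up to degree ten, and that they are lower bounds up to degree twelve. The upper bounds come from sliding the legs of a diagram off a spanning tree, the lower bounds from Vogel's cubic relation. This falls short of Kneissler's full theorem: we do not prove the upper bounds in degrees eleven and twelve.
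\end{abstract}

\section{Introduction}

\subsection{Vassiliev invariants}

Let $d_m$ be the dimension of the space of primitive rational Vassiliev knot invariants of degree $\le m$ modulo those of degree $\le m-1$. Bar-Natan \cite{BN} computed $d_m$ for $m\le 9$, and Kneissler \cite{Kn} for $m=10,11,12$, both by machine. Kneissler's upper bounds are nullities of large matrices over $\mathbf F_2$. His lower bounds come from a separate program that thickens diagrams to surfaces. Our aim is to replace as much of this as we can by short arguments.

\subsection{Modules of diagrams}

A \emph{diagram} is a connected graph with univalent vertices (\emph{legs}) and at least one trivalent vertex. The edges at each trivalent vertex are cyclically ordered. The \emph{degree} is half the number of vertices, so a diagram with $n$ legs and $g$ loops (first Betti number) has degree $g+n-1$.

Let $F(n)$ be the $\Q$-span of the diagrams with $n$ numbered legs, modulo the relations AS and IHX. Let $\B_{m,u}$ be the corresponding space for degree $m$ and $u$ unnumbered legs.

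\begin{theorem}[Kontsevich, Bar-Natan \cite{Ko,BN}]
We have $d_1=0$, and $d_m=\sum_{u=1}^m\dim\B_{m,u}$ for $m\ge2$.
\end{theorem}

In place of pictures we use the notation of a Lie algebra with an invariant scalar product. A vertex is $\la[a,b],c\ra$, a cycle is a trace, and a sum $\sum_e$ over an orthonormal basis is an edge. In Sections 3 and 4 this is only notation, and all identities are identities of diagrams. The relations AS and IHX give the \emph{invariance} of every diagram:
\begin{equation}\label{inv}
\textstyle\sum_i D(a_1,\dots,[v,a_i],\dots,a_n)=0 .
\end{equation}
Unnumbered legs all carry the same letter $z$. We put $Z=\ad_z$, so $w_k=\Tr Z^k$ is the wheel with $k$ legs. The cycle with two legs is the \emph{bubble}. A \emph{fork} is a trivalent vertex carrying two legs. With unnumbered legs, a diagram with a fork is zero.

\subsection{The algebra $\Lambda$}

Put $\Psi(a\otimes b)=-\sum_e[e,a]\otimes[e,b]$. The \emph{ladder} with $n\ge1$ rungs is
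\[
L_n(a,b,c,d)=\la\Psi^n(a\otimes b),c\otimes d\ra .
\]
We quote the following from Vogel \cite{Vo1}. The space $F(1)$ is zero. There is a commutative graded algebra $\Lambda\subset F(3)$ which acts on diagrams by insertion at a trivalent vertex, the choice of vertex being immaterial. It contains the triangle $t$, of degree $1$, and elements $x_n$ of degree $n$, with $x_1=2t$ and $x_2=t^2$. We fix their signs by
\[
-\sum_e[[e,a],[e,b]]=t\,[a,b],\qquad \sum_eL_n(a,e,c,[v,e])=x_n\la[a,c],v\ra .
\]
Inside a larger diagram, the bubble $\sum_e\ad_e^2$ is a factor $2t$. The subalgebra $\Lambda_0$ generated by all $x_n$ is already generated by $t,x_3,x_5,\dots$.

By IHX,
\begin{equation}\label{skew}
\textstyle\Psi(a\otimes b-b\otimes a)=-\sum_e e\otimes[[a,b],e],
\end{equation}
whence $L_n(a,b,c,d)-L_n(b,a,c,d)=-t^{n-1}\la[a,b],[c,d]\ra$. Therefore
\begin{equation}\label{close}
\text{joining two legs of $L_n$ at a new vertex gives $\pm t^n$, $\pm x_n$ or $\pm(x_n-t^n)$.}
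\end{equation}

\subsection{Simple Lie algebras}

Diagrams can be evaluated in a complex simple Lie algebra $\mathfrak g$, and then each element of $\Lambda$ acts by a scalar. We use the following algebras and their Vogel parameters $(\alpha,\beta,\gamma)$, with roots of squared length $2$:
\[
\mathfrak{sl}_N:\ (-2,2,N),\qquad \mathfrak{so}_{2N}:\ (-2,4,2N-4),\qquad \mathfrak e_8:\ (-2,12,20).
\]
Vogel \cite{Vo1,Vo2} (see also \cite{IK}) showed that $t$ acts by $\alpha+\beta+\gamma$, that $(\Psi-\alpha)(\Psi-\beta)(\Psi-\gamma)$ kills the traceless symmetric tensors, and that $\dim\mathfrak g=(\alpha-2t)(\beta-2t)(\gamma-2t)/\alpha\beta\gamma$.

Put $\sigma=\alpha\beta+\beta\gamma+\gamma\alpha$ and $\pi=\alpha\beta\gamma$, and identify $2$-tensors with operators. Since $\Psi(\mathrm{Id})=2t\,\mathrm{Id}$, these facts say that every symmetric $S$ satisfies
\begin{equation}\label{cubic}
\Psi^3S=t\,\Psi^2S-\sigma\,\Psi S+\pi\,\bigl(S-(\Tr S)\,\mathrm{Id}\bigr).
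\end{equation}

\section{Results}

\subsection{The dimensions}

Let $b_{m,u}$ be the numbers of the following table, taken from \cite{Kn}. All entries not shown, including those with odd $u$, are zero.
\[
\begin{array}{c|ccccccccccc}
m&2&3&4&5&6&7&8&9&10&11&12\\\hline
u=2&1&1&1&2&2&3&4&5&6&8&9\\
u=4&&&1&1&2&3&4&6&8&10&13\\
u=6&&&&&1&2&3&5&8&11&15\\
u=8&&&&&&&1&2&4&8&12\\
u=10&&&&&&&&&1&2&5\\
u=12&&&&&&&&&&&1\\\hline
\text{sum}&1&1&2&3&5&8&12&18&27&39&55
\end{array}
\]

\begin{theorem}\label{main}
Let $m\ge2$ and $u\ge1$.
\begin{itemize}
\item[(a)] If $m\le10$, then $\dim\B_{m,u}\le b_{m,u}$.
\item[(b)] If $m\le12$, then $\dim\B_{m,u}\ge b_{m,u}$.
\end{itemize}
Hence $d_1,\dots,d_{10}=0,1,1,2,3,5,8,12,18,27$, while $d_{11}\ge39$ and $d_{12}\ge55$.
\end{theorem}

Part (a) is proved in Sections 3 and 4, and part (b) in Section 5. The inequalities $d_{11}\le39$ and $d_{12}\le55$ of \cite{Kn} are \emph{not} proved here.

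\subsection{Earlier work}

The closest earlier work is Kneissler's series \cite{Kn1,Kn2,Kn3}. From it we take the plan of working modulo $t$ and the $x_n$, of treating ladders as vertices, and of removing short cycles by reflecting them. Lemma \ref{ladder} consists of his relations LS and LIHX, which he traces in part to \cite{Vo1}. In \cite{Kn3} the remaining graphs are handled by computation, although a hand proof for a case with two legs is reported there from his thesis.

The encoding of legs by polynomials is standard \cite{MO,Ku}. The dimensions in Proposition \ref{three} are due to Dasbach \cite{Da1}, and the planarity argument in its proof is of the kind used in \cite{Da2}. Independence proofs through the characters of $\Lambda$ occur in \cite{Vo1,Kn2,Li,KLS}. The diagrams of Section 5 are modelled on the caterpillars of \cite{Kn}.

As far as we know, the counting arguments of Sections 4.1 and 4.2 and the hand verification of Section 5 are new. The proofs use no result of these papers beyond those stated in Section 1.

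\section{The principle behind the reduction}

We write $\equiv$ for congruence modulo multiples of $t,x_3,x_5,\dots$. A congruence remains valid inside any larger diagram. By induction on the degree, a set that spans up to congruence generates over $\Lambda_0$.

\subsection{Ladders}

Let $r_{ij}$ be the operator on $F(n)$ that applies $\Psi$ to the legs $i$ and $j$. Up to sign, it adds a rung between them. By \eqref{inv},
\begin{equation}\label{cas}
\textstyle\sum_{j\ne i}r_{ij}=2t\equiv0\qquad\text{for each } i.
\end{equation}
For $n=4$ these equations give $r_{12}=r_{34}$, $r_{13}=r_{24}$ and $r_{14}=r_{23}$. Call these operators $r_1,r_2,r_3$.

Let $S^1_n$ be $L_n$ symmetrized in its first two legs. It is fixed by the permutations that preserve the pairing $12|34$. Let $S^2_n$ and $S^3_n$ be its renumberings for the pairings $13|24$ and $14|23$. Then $r_iS^i_n=S^i_{n+1}$. We have $L_n\equiv S_n^1$ for $n\ge2$, and $L_1$ is a combination of the $S_1^i$ by IHX.

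\begin{lemma}\label{ladder}
For even $n$ we have $S^1_n\equiv S^2_n\equiv S^3_n$. For odd $n$ we have $S^1_n+S^2_n+S^3_n\equiv0$. In both cases $r_iS^j_n$ is congruent to a multiple of $S^i_{n+1}$.
\end{lemma}

\begin{proof}
The sum of the $S_1^i$ vanishes by AS. We proceed by induction.

If $n$ is even, then $r_iS^j_n\equiv S^i_{n+1}$, and the sum over $i$ is $\equiv0$ by \eqref{cas}.

If $n$ is odd, then \eqref{skew} and \eqref{close} give $r_1S^2_n\equiv r_1S^3_n$. Hence $r_iS^j_n\equiv-\frac12S^i_{n+1}$ for $i\neq j$. Now \eqref{cas}, applied to $S_n^j$, gives $3S^j_{n+1}\equiv\sum_iS^i_{n+1}$ for each $j$.
\end{proof}

We may read a ladder as an operator between two of its legs, depending on the other two, $p$ and $q$. By the lemma it is congruent to a combination of
\[
A_n(p,q)=S^1_n(p,q,\cdot,\cdot)\qquad\text{and}\qquad R_n(p,q)=(S^2_n-S^3_n)(p,q,\cdot,\cdot).
\]
The operator $A_n(p,q)$ is symmetric. The tensor $R_n$ has the symmetries of a Riemann curvature tensor, including the cyclic identity.

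For unnumbered legs put $A_n=A_n(z,z)=\Psi^n(z\otimes z)$ and $f_n=A_nz$. From the definition of $\Psi$ and \eqref{inv},
\begin{equation}\label{basic}
A_1=Z^2,\qquad ZA_n=A_nZ,\qquad Zf_n=0,\qquad \la A_{n+1}a,b\ra=\Tr(A_n\ad_a\ad_b).
\end{equation}
For odd $n$ the lemma gives $f_n\equiv0$. For even $n$, \eqref{inv} applied to the symmetric ladder gives
\begin{equation}\label{absorb}
3ZA_n\equiv\ad_{f_n}.
\end{equation}

\subsection{Graphs with boxes}

\begin{definition}
A \emph{graph} is a diagram in which some disjoint ladders, each with at least two rungs, are regarded as four-valent vertices, called \emph{boxes}. Let $\ell$ be its number of loops after this contraction. A \emph{tree} is a graph with $\ell=0$. A graph is \emph{reducible} if it is congruent to a combination, possibly empty, of graphs with smaller $\ell$. A trivalent vertex has \emph{weight} $1$ and a box has weight $2$.
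\end{definition}

A box with $k$ rungs hides $k-1$ loops, so there are at most $g-\ell$ boxes. A graph with $n$ legs has total weight $n+2\ell-2$. In particular, a cycle of weight $w$ has $w$ legs when it is cut out, and a tree with at most five legs has at most one box.

\begin{lemma}\label{rung}
If $T$ is a tree with four or five legs, then $r_{ij}T$ is congruent to a combination of trees.
\end{lemma}

\begin{proof}
For four legs this is Lemma \ref{ladder}. A tree with five legs is $T=D(a,b,c,[v,w])$, where $D$ is a ladder. We have $r_{vw}T=tT$, and rungs among $a,b,c$ are covered by Lemma \ref{ladder}. Up to renaming, it remains to treat
\[
r_{av}T=\Tr(P\ad_a\ad_v\ad_w),\qquad\text{where }\la Pp,q\ra=D(p,b,c,q).
\]
We calculate modulo trees. Exchanging two adjacent factors $\ad$ changes this trace by a term covered by the four-leg case. So the trace is symmetric in $a,v,w$. Transposition then shows that it vanishes if $P$ is symmetric. Thus we need only treat
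\[
\tau(b,c;a)=\Tr\bigl(R(b,c)\ad_a\ad_v\ad_w\bigr),\qquad R=R_n .
\]
Apply $r_{av}+r_{bv}+r_{cv}$ to $\la R(b,c)a,[v,w]\ra$. The result is $\equiv0$ by \eqref{cas}. By the cyclic identity, the operators $p\mapsto R(p,c)a$ and $p\mapsto R(b,p)a$ have skew parts $-\frac12R(c,a)$ and $-\frac12R(a,b)$. Hence
\[
2\tau(b,c;a)=\tau(c,a;b)+\tau(a,b;c).
\]
So $3\tau$ equals its own cyclic sum, and $\tau$ is alternating in $a,b,c$. Being skew in $a,b$ and symmetric in $a,v$, it is zero.
\end{proof}

\subsection{Sliding legs}

In a graph without forks, a leg is \emph{free} if it is attached to a trivalent vertex. Deleting the free legs and smoothing their vertices leaves the \emph{core}.

\begin{lemma}\label{slide}
Let $G$ have $\ell\ge1$ and no fork, and choose a spanning tree of its core. Modulo graphs with a fork, $G$ is a combination of graphs with the same core whose free legs all lie on the $\ell$ edges outside the spanning tree.
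\end{lemma}

\begin{proof}
An edge of the spanning tree divides it into two parts. Relation \eqref{inv}, applied to one part, moves a free leg from that edge to edges outside the spanning tree and to other legs. The latter terms have a fork. Moving a free leg past another one also costs only a term with a fork. Treat the free legs one at a time. (If the core is a circle, there is nothing to prove.)
\end{proof}

For unnumbered legs the terms with forks vanish. In particular, a free leg on a separating edge gives zero. Suppose a vertex or box has edges $0,\dots,c$ besides its legs, and record the free legs on edge $i$ by a power of a variable $\xi_i$. Then \eqref{inv} reads $\xi_0+\dots+\xi_c=0$. Expanding $\xi_0^{2c}=(\xi_1+\dots+\xi_c)^{2c}$ shows that, for $c\ge2$,
\begin{equation}\label{cubes}
\xi_1^2\cdots\xi_c^2\ \text{ is a combination of monomials each divisible by some }\xi_i^3 .
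\end{equation}

\section{The upper bounds}

\subsection{At most five legs}

\begin{proposition}\label{five}
Apart from the bubble, every diagram of degree $\le10$ with $n$ numbered legs, $1\le n\le5$, is congruent to a combination of trees.
\end{proposition}

We shall use this in the following form.
\begin{itemize}
\item[$(*)$] A graph of degree $\le10$ with at least five legs is reducible if it has a connected subgraph that omits some vertex, contains a cycle, and has at most five legs when cut out.
\end{itemize}

\begin{proof}
We use induction on the number of trivalent vertices of the diagram. Thus $(*)$ is available for the diagram at hand. The case $n=1$ is $F(1)=0$.

\emph{The cases $n=2,3,4$.} Delete a leg together with its vertex, and apply the induction hypothesis to what remains. If the remainder is disconnected, putting the vertex back gives trees or terms $\equiv0$. If it is connected, we get graphs whose only cycle has weight $\le4$ and contains the restored vertex. For weight $2$ the cycle is a bubble. For weight $3$ it is $\equiv0$ by \eqref{close}. For weight $4$ it is a tree with an added rung, and Lemma \ref{rung} applies.

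For $n=5$ we show that every graph $G$ with $\ell\ge1$ is reducible.

\emph{The case $\ell=1$.} By $(*)$ we may assume that $G$ is a cycle of weight $5$. If it has at most one box, it is $\pm r_{ij}T$ for a tree $T$, and Lemma \ref{rung} applies.

Otherwise $G=\Tr(\ad_vPP')$, where we may take each of $P,P'$ to be of type $A$ or $R$. If one of them is $A_k(p,q)$, then $G$ is $r_{pq}^k$ applied to a combination of trees, and Lemma \ref{rung} applies again. If both are skew, transposition gives $G=\frac12\Tr([\ad_v,P]P')$. By \eqref{inv} the leg $v$ has now moved onto the legs of $P$. The cycle has weight $4$, and $(*)$ applies.

\emph{The case $\ell\ge2$.} If $G$ has a fork, a box with two or more legs, or two adjacent free legs, then $(*)$ applies to a component of the complement of that piece. So we may assume that $G$ has no fork and that each box carries at most one leg. Let $K$ be the core with its remaining legs removed. Its vertices have valence $3$ or $4$. Let $k$ be the number of free legs of $G$.

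After Lemma \ref{slide} we need only consider terms with at most one free leg on each edge outside the chosen spanning tree. A cycle of weight $\le5$ makes such a term reducible. So $G$ is reducible in each of two situations:
\begin{itemize}
\item[(i)] $K$ has a cycle of weight $\le4$. Choose a spanning tree containing all but one of its edges.
\item[(ii)] $K$ has a spanning tree with more than $k$ fundamental cycles of weight $5$. In each term, one of them receives no free leg.
\end{itemize}
Suppose (i) fails. Then $K$ is simple, each triangle contains at least two boxes, and each quadrilateral contains at least one. There are at most $6-\ell$ boxes, since $g\le6$. If $q$ of them have valence $4$ in $K$, then $K$ has $2\ell-2-q$ vertices and $3\ell-3-q$ edges. Simplicity forces $\ell\ge3$.

If $\ell=3$, then $K$ is the tetrahedron and has three boxes, so $k=2$. The star of the fourth vertex satisfies (ii).

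If $\ell=4$, then $K$ is the square pyramid, the triangular prism or $K_{3,3}$. The first two would need more than two boxes. In $K_{3,3}$ there must be two boxes on the same side, so $k=3$. Take the star of the third vertex on that side, together with one edge at each box. All four fundamental cycles have weight $5$, so (ii) holds.

If $\ell=5$, delete the box, or any vertex if there is no box. What remains has girth $\ge5$, and has either $7$ vertices and $9$ edges, or $6$ vertices and $7$ edges. In the first case delete a further vertex, of valence $\le2$. We now have $6$ vertices and at least $7$ edges, hence two different cycles. They share at least two vertices, so there is a theta subgraph. It has at most $7$ edges, so its three cycles have total length at most $14$. This contradicts girth $\ge5$.

If $\ell=6$, then $K$ is cubic of girth $\ge5$ on ten vertices, so it is the Petersen graph, and $k=5$. A breadth-first spanning tree has six fundamental cycles of length $5$, so (ii) holds.
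\end{proof}

There are no trees with one or two legs, and every tree with three or five legs has a fork. So, in degrees $\le10$:
\begin{itemize}
\item $\B_{m,u}=0$ for $u=1,3,5$;
\item $\B_{*,2}$ is generated over $\Lambda_0$ by $w_2$;
\item $\B_{*,4}$ is generated over $\Lambda_0$ by the even ladders $\la f_n,z\ra$, of degrees $4,6,8,10$.
\end{itemize}

\subsection{Six legs}

Here degree $\le10$ means $g\le5$. A \emph{hexagon} is a cycle of weight $6$ with at most two boxes. Let $\CC$ consist of the elements of $F(6)$ of degree $\le10$ that are congruent to combinations of trees and hexagons. By Proposition \ref{five}, a graph with a fork is congruent to a combination of trees, and $\CC$ contains every graph with $\ell\le1$ and at most two boxes.

A \emph{$\Theta$-graph} is, up to renumbering, a graph $r_{12}r_{34}T$. Here $T$ consists of two boxes joined by an edge, with legs $1,3,5$ on one box and $2,4,6$ on the other. It has $g\ge4$.

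\begin{lemma}\label{hex}
In degrees $\le10$, we have $r_{ij}G\in\CC$ if $G$ is a tree, or a hexagon in which the leg $i$ is free. For any hexagon $G$, the element $r_{ij}G$ lies in the span of $\CC$ and the $\Theta$-graphs.
\end{lemma}

\begin{proof}
For a tree, $r_{ij}G$ has $\ell=1$ and at most two boxes. So in a hexagon we may move the free legs around the cycle at will, since the error terms have forks.

Let $i$ be free, and move it next to the vertex carrying $j$. If that vertex is a box, the new rung closes a cycle of weight $5$. Replacing this cycle by trees gives graphs with $\ell=1$ and at most two boxes. If $j$ is free and $G$ has at most one box, the rung closes a square, which we declare a box. If $j$ is free and $G$ has two boxes, the other four legs lie on boxes, and \eqref{cas} returns us to the first case.

If $i$ and $j$ lie on the same box, use Lemma \ref{ladder}. If they lie on different boxes, make the two free legs adjacent. Then $r_{ij}G$ is a $\Theta$-graph up to sign.
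\end{proof}

\begin{proposition}\label{six}
Every diagram with six numbered legs and $g\le3$ lies in $\CC$. In degrees $\le10$, the module $\B_{*,6}$ is generated over $\Lambda_0$ by six elements, of degrees $6,7,8,9,10,10$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{slide} to a diagram with no fork, no chosen boxes and $1\le g\le5$. Two of the six legs land on the same edge outside the spanning tree. Two adjacent legs on a non-separating edge exhibit the term as $\pm r_{ij}D'$, where $D'$ is a diagram with $g-1$ loops. By induction and Lemma \ref{hex}, the space $F(6)$ is therefore spanned
\begin{itemize}
\item by $\CC$ for $g\le3$;
\item by $\CC$ and the $\Theta$-graphs for $g=4$;
\item by $\CC$, the $\Theta$-graphs and their images under the $r_{ij}$ for $g=5$.
\end{itemize}

Now forget the numbering, and let $\bar\CC$ be the image of $\CC$. We claim that all these elements map into $\bar\CC$. Let $\Theta=r_{12}r_{34}T$.

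Each of $\Theta$ and $r_{56}\Theta$ consists of two boxes joined by $c+1$ edges, $c$ of which carry two legs each ($c=2,3$). By \eqref{cubes} we may replace it by graphs with three consecutive legs on one of these edges. Cutting the three off leaves a diagram with five legs, which is congruent to a combination of trees. So $\Theta$ and $r_{56}\Theta$ map into $\bar\CC$.

For the other rungs we may assume by symmetry that $i\in\{3,4\}$. If $j\notin\{1,2\}$, then $r_{ij}\Theta=r_{12}(r_{ij}r_{34}T)$. This lies in $r_{12}\CC$, because $i$ is free in the hexagon $r_{34}T$. So it maps into $\bar\CC$. By \eqref{cas}, the same then holds for $r_{i1}\Theta+r_{i2}\Theta$. These two summands have the same image modulo $\bar\CC$, since $\Theta$ is symmetric in $1,2$ up to a fork. This proves the claim.

It remains to list generators of $\bar\CC$. A tree without forks is congruent to a multiple of $\la f_a,f_b\ra$, which is $\equiv0$ unless $a$ and $b$ are even. A hexagon is congruent to a multiple of $\Tr(Z^2A_aA_b)$ with $a,b\ge1$, which is symmetric in $a,b$. For even $a$, this is $\equiv\frac13\la f_a,f_{b+1}\ra$ by \eqref{absorb} and \eqref{basic}. We are left with $\la f_2,f_2\ra$ and $\la f_2,f_4\ra$, of degrees $7$ and $9$, and the traces with $(a,b)=(1,1),(1,3),(1,5),(3,3)$, of degrees $6,8,10,10$.
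\end{proof}

\subsection{Seven legs}

The next statement is a special case of \cite{MO,Ku}. We derive it from the above.

\begin{proposition}\label{seven}
$\B_{m,7}=0$ for $m\le10$.
\end{proposition}

\begin{proof}
Here $g\le4$. It suffices to show that every diagram is $\equiv0$.

\emph{Reduction to $\ell\le2$.} We first produce three consecutive legs on a cycle. Lemma \ref{slide} does this, except for the distribution $(2,2,2,1)$ on four edges. In that case the diagram is the image of $\pm r_{12}r_{34}r_{56}D'$, where $D'$ has one loop. A heptagon is minus its reflection, and its legs commute modulo forks. So we may assume that $D'$ has a fork.

If the fork joins one of the pairs $12$, $34$, $56$, we get a factor $t$. If it involves leg $7$, we get three consecutive legs. Otherwise two edges with two legs each meet at a vertex, and \eqref{cubes} applies. (Terms with legs on a separating edge vanish.)

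Cutting off the three consecutive legs leaves a diagram with six legs and $g\le3$, which lies in $\CC$. Hence graphs with $\ell\le2$ suffice.

\emph{The case $\ell=2$.} There are at most two boxes. By $(*)$, the graph is reducible if it contains a tree with at least three legs attached by one edge, or a path with at least four legs attached by two edges. So we may assume that it consists of at most two branch vertices and of paths between them, each carrying at most three legs. A closed path would give a cycle of weight $\le5$. Thus two branch vertices are joined by three paths.

One path, number $0$, has no box in its interior. Slide the free legs off it.
\begin{itemize}
\item If neither branch vertex is a box, seven legs lie on the paths $1$ and $2$. One of them has at least four, so each term is reducible.
\item If exactly one branch vertex is a box, only the distribution $(3,3)$ remains, and $j\ge4$ of these legs are free. Its monomial occurs in the expansion of $\xi_0^j=\pm(\xi_1+\xi_2)^j$. All other terms of this equation are reducible, so it is reducible too.
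\item If both are boxes, they are squares, and so are symmetric by Lemma \ref{ladder}. Exchanging them reverses the three paths, which carry five free legs. So the graph is congruent to its negative.
\end{itemize}

\emph{The case $\ell\le1$.} A cycle of weight $\le5$ is reducible, and one of weight $6$ forces a fork. A cycle of weight $7$ gives the trace of an odd power of $Z$ times either at most two operators $A_n$, or $A_2^3$. This vanishes by transposition. A tree without forks gives $\la f_a,Zf_b\ra=0$.
\end{proof}

\subsection{At most three loops}

\begin{proposition}\label{three}
Let $1\le g\le3$. For even $u>0$, the dimension of $\B_{g+u-1,u}$ is the number of partitions of $u$ into parts from $\{2,\dots,g+1\}$. For odd $u$ and $g\le2$ it is zero.
\end{proposition}

\begin{proof}
We use no boxes. By Lemma \ref{slide}, we may clear any edge of the core with distinct endpoints and apply IHX to it. Doing so at a bridge that touches a cycle lowers the number of bridges. The cores without bridges are the circle, the theta graph, the tetrahedron, and the square with two opposite sides doubled. IHX at a simple side turns the last into tetrahedra. So one core suffices for each $g$.

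Draw this core on the sphere and give its faces variables $y_0,\dots,y_g$. Record by $y_i-y_j$ a leg that points into face $i$ from the edge shared with face $j$. By AS and \eqref{inv}, this defines a surjection from the translation-invariant polynomials $P$ of degree $u$ onto $\B_{g+u-1,u}$.

Every permutation of the faces comes from a symmetry of the drawing. An orientation-reversing symmetry contributes the sign $(-1)^u$. For $g\le2$ some reflection fixes all faces, which settles odd $u$. For even $u$ we may take $P$ symmetric. The symmetric translation-invariant polynomials form a polynomial ring with generators in degrees $2,\dots,g+1$. This gives the upper bound.

For the lower bound, evaluate in $\mathfrak{gl}_N$ at $z=\mathrm{diag}(z_1,\dots,z_N)$. Expanding the brackets gives a signed sum over all choices of cyclic orders at the vertices of the core. Each boundary component of the resulting surface contributes one of the power sums $p_0=N,p_1,p_2,\dots$, and these are algebraically independent as $N$ and $z$ vary. Only our drawing and its mirror image have $g+1$ boundary components. So the terms with $g+1$ factors add up to a non-zero multiple of $\sum_{i_0,\dots,i_g}P(z_{i_0},\dots,z_{i_g})$. This determines the symmetric polynomial $P$.
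\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The numbers of monomials in $t,x_3,x_5,x_7$ of degrees $0,\dots,8$ are $1,1,1,2,2,3,4,5,6$. Multiplying the generators found for $u=2,4,6$ by these monomials gives exactly $b_{m,u}$ elements in each degree $m\le10$. For $m=10$ the counts are
\[
6,\qquad 4+2+1+1=8,\qquad 2+2+1+1+1+1=8 .
\]
The spaces with $u=1,3,5,7$ vanish. For $u=8$ we have $g\le3$, and for $u\ge9$ we have $g\le2$, so Proposition \ref{three} gives the rest.
\end{proof}

\section{The lower bounds}

Proposition \ref{three} covers $u=10$ and $u=12$. Let $u\in\{2,4,6,8\}$. From now on, formulas are evaluated in the Lie algebras of Section 1.4. Let $\RR=\Q[t,\sigma,\pi]$ be the graded ring of symmetric polynomials in $\alpha,\beta,\gamma$. We shall expand a list of diagrams over $\RR$ in a few invariants, and read off their independence at $t=0$.

\subsection{Expansions}

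Put $s=\la z,z\ra$, $f=f_2$ and $A_0=z\otimes z$. Let $h_n$ and $H_n$ be the complete symmetric polynomials in $(\alpha,\beta,\gamma)$ and in $(\alpha,\beta,\gamma,2t)$, respectively. They are zero for $n<0$, and $H_n=h_n+2tH_{n-1}$. Since $\Tr A_n=(2t)^ns$, induction from \eqref{cubic} gives
\begin{equation}\label{An}
A_n=h_{n-2}A_2+(h_{n-1}-th_{n-2})Z^2+\pi h_{n-3}A_0-\pi H_{n-3}\,s\,\mathrm{Id}\qquad(n\ge1).
\end{equation}

We also need the exact form of \eqref{absorb} for $n=2$:
\begin{equation}\label{exact}
3ZA_2=\ad_f+tZ^3 .
\end{equation}
To check it, put $\theta_k=\Tr(Z^{3-k}\ad_aZ^k\ad_b)$. Transposition gives $\theta_k=-\theta_{3-k}$. By \eqref{basic}, $\la A_2Za,b\ra=\theta_0-\theta_1$ and $\la f,[a,b]\ra=2\theta_0$. The Killing form is $2t\la\,,\ra$, so $t\la Z^3a,b\ra=\theta_0-3\theta_1$. These three equations give \eqref{exact}.

The closure that defines $x_n$, applied to the symmetrized ladder, gives $\eta_n=x_n-\frac12t^n$, with $\eta_0=-\frac12$. So \eqref{cubic} yields
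\[
\eta_{n+3}=t\eta_{n+2}-\sigma\eta_{n+1}+\pi\bigl(\eta_n-(2t)^n\bigr).
\]
Thus $x_n$ acts by an element of $\RR$ of degree $n$. At $t=0$ we have $H_n=h_n$ and
\begin{equation}\label{zero}
x_n=-\tfrac32\pi h_{n-3}\quad(n\ge3),\qquad
h_0,\dots,h_6=1,\ 0,\ -\sigma,\ \pi,\ \sigma^2,\ -2\sigma\pi,\ \pi^2-\sigma^3 .
\end{equation}

Put $E=\la f,f\ra=\Tr(Z^3\ad_f)$, $M=\Tr(Z^5\ad_f)$ and $J=\la A_2f,f\ra=\Tr(Z^2\ad_f^2)$. We choose the following \emph{basic invariants}. An expression in square brackets counts as a single symbol.
\[
\begin{array}{c|l|l}
u&\text{basic invariants}&\text{degrees}\\\hline
2&w_2&2\\
4&w_4,\ [t\pi s^2]&4,\,6\\
6&w_6,\ E,\ [\pi sw_4],\ [t\pi^2s^3]&6,\,7,\,8,\,10\\
8&w_8,\ M,\ J,\ [\pi sw_6],\ [\pi sE],\ [\pi w_4^2],\ [\pi^2s^2w_4]&8,\,9,\,10,\,10,\,11,\,11,\,12
\end{array}
\]
From \eqref{basic}, \eqref{An} and \eqref{exact} we obtain the values of the following diagrams, where $k_n=h_{n-1}-\frac23th_{n-2}$:
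\begin{align*}
Q_n&:=\la f_n,z\ra&&=h_{n-2}w_4-2H_{n-4}[t\pi s^2],\\
U_n&:=\Tr(Z^4A_n)&&=k_nw_6+\tfrac13h_{n-2}E-H_{n-3}[\pi sw_4],\\
E_n&:=\la f_n,f\ra&&=h_{n-2}E-2tH_{n-4}[\pi sw_4],\\
V_n&:=\Tr(Z^2A_3A_n)&&=k_3U_n+\tfrac t3E_{n+1}-h_{n-1}[\pi sw_4]+2H_{n-3}[t\pi^2s^3],\\
W_n&:=\Tr(Z^6A_n)&&=k_nw_8+\tfrac13h_{n-2}M-H_{n-3}[\pi sw_6],\\
M_n&:=\Tr(Z^5\ad_{f_n})&&=h_{n-2}M-2tH_{n-4}[\pi sw_6],\\
J_n&:=\la A_nf,f\ra&&=h_{n-2}J-H_{n-3}[\pi sE]+h_{n-3}[\pi w_4^2],\\
D_1&:=\Tr(Z^3\ad_fA_3)&&=k_3M+\tfrac t3J-[\pi sE],\\
D_2&:=\Tr(Z^4A_3^2)&&=k_3W_3+\tfrac t3D_1-k_3[\pi sw_6]-\tfrac t3[\pi sE]+[\pi^2s^2w_4].
\end{align*}
For the traces containing an $A_n$, it is convenient to use \eqref{An} in the form
\[
ZA_n=k_nZ^3+\tfrac13h_{n-2}\ad_f-\pi H_{n-3}\,sZ .
\]

\subsection{Independence of the basic invariants}

\begin{lemma}\label{faith}
Fix $u\in\{2,4,6,8\}$. Suppose a homogeneous $\RR$-combination of the basic invariants, of total degree $12$, vanishes in $\mathfrak e_8$, and in $\mathfrak{sl}_N$ and $\mathfrak{so}_{2N}$ for all large $N$. Then all its coefficients are zero.
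\end{lemma}

\begin{proof}
A homogeneous element of $\RR$ that vanishes for all large $\mathfrak{sl}_N$ is divisible by the product $p_{\rm sl}$ of the three forms $\alpha+\beta$, $\beta+\gamma$, $\gamma+\alpha$. One that vanishes for all large $\mathfrak{so}_{2N}$ is divisible by the product $p_{\rm so}$ of the six permutations of $2\alpha+\beta$. So an element of degree $\le8$ that vanishes on both series is zero.

In $\mathfrak{sl}_N$, let $\mu_k=\frac1N\sum z_i^k$, where the $z_i$ are the eigenvalues of $z$. For $N\ge8$, the functions $\mu_2,\dots,\mu_8$ are algebraically independent. Summing over the roots $z_i-z_j$ gives $s=N\mu_2$, $f=2N(z^3+3\mu_2z-\mu_3)$ and
\begin{align*}
w_4&=2N^2(\mu_4+3\mu_2^2),\\
w_6&=2N^2(\mu_6-10\mu_3^2+15\mu_2\mu_4),\\
E&=4N^3(\mu_6-\mu_3^2+6\mu_2\mu_4+9\mu_2^3),\\
w_8&=2N^2(\mu_8-56\mu_3\mu_5+35\mu_4^2+28\mu_2\mu_6),\\
M&=4N^3(\mu_8-11\mu_3\mu_5+5\mu_4^2+13\mu_2\mu_6+45\mu_2^2\mu_4-30\mu_2\mu_3^2),\\
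J&=8N^4(\mu_8-2\mu_3\mu_5+2\mu_4^2+7\mu_2\mu_6+27\mu_2^2\mu_4-6\mu_2\mu_3^2+27\mu_2^4).
\end{align*}

In $\mathfrak{so}_{2N}$ the roots are $\pm z_i\pm z_j$. Put $p_k=\sum z_i^k$ and $\nu=4N-16$. Then $s=p_2$, the vector $f$ has coordinates $\varphi_i=\nu z_i^3+12p_2z_i$, and
\begin{gather*}
w_4=\nu p_4+12p_2^2,\qquad w_6=(\nu-48)p_6+60p_2p_4,\qquad E=\nu^2p_6+24\nu p_2p_4+144p_2^3,\\
M=\tfrac16\sum\varphi_i\,\partial w_6/\partial z_i,\qquad J=\nu\sum z_i^2\varphi_i^2+4p_2E+8w_4^2 .
\end{gather*}

\emph{The case $u=2$.} The coefficient has degree $10$, so it is a rational multiple of $t\,p_{\rm sl}\,p_{\rm so}$. This product does not vanish for $\mathfrak e_8$.

\emph{The case $u=4$.} The functions $w_4$ and $s^2$ are independent in both series, and the coefficients have degree $\le8$.

\emph{The case $u=6$.} In $\mathfrak{sl}_N$ the functions $w_6,E,sw_4,s^3$ are independent, because the first two are independent modulo $\mu_2$. So all coefficients are divisible by $p_{\rm sl}$. The last has degree $2$ and is therefore zero. In $\mathfrak{so}_{2N}$, the determinant of $w_6,E,sw_4$ in the basis $p_6,p_2p_4,p_2^3$ is $-576\nu(\nu+12)\neq0$. So the other three coefficients vanish on both series, and they have degree $\le6$.

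\emph{The case $u=8$.} The coefficients have degrees $4,3,2,2,1,1,0$. In $\mathfrak{sl}_N$ we have $t=N$ and $\pi=-4N$, and the formulas above show that
\[
\rho=8t^3w_8-24t^2M+10tJ-30t[\pi sw_6]+15[\pi w_4^2]
\]
vanishes. Write our combination as $\kappa t\rho+\Phi$, where $\kappa\in\Q$ and $\Phi$ does not involve $[\pi w_4^2]$.

The other six basic invariants are independent in $\mathfrak{sl}_N$. Indeed, $w_8,M,J$ are independent modulo $\mu_2$, since the rows $(1,-56,35)$, $(1,-11,5)$, $(1,-2,2)$ have determinant $135$, and $w_6,E,sw_4$ are independent. Hence the coefficients of $\Phi$ are divisible by $p_{\rm sl}$. For reasons of degree, $\Phi=c_1w_8+c_2M$.

Now pass to $\mathfrak{so}_{2N}$. Each monomial of $w_8$ has at most two factors $p_k$, and each monomial of $M$ has at most three. The coefficient of $p_2^4$ is $1728$ in $J$ and $144$ in $w_4^2$. In $\rho$ it is therefore $2160(8t+\pi)=2160\cdot16$. So $\kappa=0$. Finally, $M$ contains the term $720p_2^2p_4$, so $w_8$ and $M$ are independent. Thus $c_1$ and $c_2$ vanish on both series and are zero.
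\end{proof}

\subsection{The independent diagrams}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Consider the following diagrams, listed by their degree $j$.
\[
\begin{array}{c|l|l|l|l}
j&u=2&u=4&u=6&u=8\\\hline
2&w_2&&&\\
4&&Q_2&&\\
5&x_3w_2&&&\\
6&&Q_4&U_1&\\
7&x_5w_2&x_3Q_2&E_2&\\
8&x_3^2w_2&Q_6&U_3&W_1\\
9&x_7w_2&x_5Q_2,\ x_3Q_4&x_3U_1,\ E_4&M_2\\
10&x_3x_5w_2&x_3^2Q_2,\ Q_8&x_3E_2,\ U_5,\ V_3&J_2,\ W_3\\
11&x_3^3w_2,\ x_9w_2&x_7Q_2,\ x_3Q_6&x_5U_1,\ E_6,\ x_3U_3&x_3W_1,\ M_4,\ D_1,\ J_3\\
12&x_3x_7w_2&x_3x_5Q_2,\ x_3^2Q_4,\ Q_{10}&x_3^2U_1,\ x_5E_2,\ U_7,\ V_5&x_3M_2,\ J_4,\ W_5,\ D_2
\end{array}
\]
Section 5.1 assigns to each entry a vector of coefficients in $\RR$. Put $t=0$ in these coefficients and use \eqref{zero}. Each entry then involves a basic invariant that is absent from the earlier entries of its cell, with two exceptions. These are $x_9w_2$ and $Q_{10}$, which contain the new terms $\sigma^3\pi\,w_2$ and $\sigma^3[t\pi s^2]$. So within each cell the vectors are independent over $\Q$ at $t=0$.

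Let $D$ run through one column. Suppose that the elements $t^{12-j}D$ satisfy a non-trivial relation in $\B_{12,u}$. By Lemma \ref{faith}, their coefficient vectors satisfy the same relation. Take the largest $j$ that occurs in it, divide by $t^{12-j}$, and put $t=0$. This gives a non-trivial relation within one cell, a contradiction.

It follows that for each $m\le12$ the elements $t^{m-j}D$ with $j\le m$ are independent in $\B_{m,u}$. There are $b_{m,u}$ of them.
\end{proof}

\section{Remarks on degrees eleven and twelve}

To recover all of Kneissler's theorem, one would still need the inequalities $\dim\B_{m,u}\le b_{m,u}$ for $m=11,12$ and $2\le u\le8$. The cases $u\ge10$ are contained in Proposition \ref{three}, and the case $u=9$ is contained in \cite{MO,Ku}.

Two things change after degree ten. First, the pigeonhole argument of Proposition \ref{six} needs fewer loops than legs. Second, counting generators over $\Lambda_0$ is no longer sharp. Kneissler \cite{Kn} found a relation in degree eleven for $u=4$, and relations in degree twelve for $u=2,4,6$. His six-leg identity \cite{Kn1,Kn2} yields the one for $u=2$ by hand, and is the natural starting point for the others. We have not found a short way to complete the argument.

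\end{document}
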